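\documentclass[aps,preprint]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Hamiltonian Memory: A Stable Erasable Bit and Its Worst-Case Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An isolated system whose energy is known exactly can escape Landauer's bound. The known example of erasure at zero work stores its bit in the phase of a rotation, so the bit needs a clock and decays if the energy is uncertain. We show that a stable bit, stored in the wells of a potential with any number $d$ of degrees of freedom, can be erased arbitrarily fast, with no logical error, and at exactly zero work with probability arbitrarily close to one. The exceptional states cannot be eliminated, and the least work that they require is the solution of a symplectic packing problem. In isotropic harmonic wells it equals $d\,k_BT$, where $T$ is the microcanonical temperature, and it is set by Gromov's two-ball theorem rather than by Liouville's theorem. One soft mode lowers it to $d(2^{1/d}-1)k_BT\approx k_BT\log2$. A plateau in the well makes the work arbitrarily small for every state on the energy shell.
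\end{abstract}

\maketitle

\section{Introduction}

Landauer's principle puts a price on forgetting: resetting a bit in contact with a bath at temperature $T$ takes, on average, at least $k_BT\log2$ of work \cite{landauer,bennett}. The mechanical reason is Liouville's theorem. A reset merges two regions of phase space into one, and the volume lost by the memory has to reappear in the bath.

The principle has been tested experimentally \cite{berut}, and extended to finite-time erasure \cite{proesmans} and to underdamped memories \cite{dago}. Related bounds hold for the largest work rather than the mean \cite{dahlsten}. It is also known that a system prepared on a single energy shell can evade restrictions that hold for thermal states \cite{marathe,vaikuntanathan}.

Holtzman, Arwas and Raz built a memory on this exception \cite{HAR}. By concentrating probability along one energy shell of a particle on a ring, they erased a bit with zero work and arbitrarily small error. Their bit is the phase of the rotation. It must be read against a clock, and any uncertainty in the energy eventually destroys it. The standard stable memory, a double well, was later treated in one degree of freedom by Holtzman, Raz and Jarzynski \cite{HRJ}. Their protocol is fast and reliable, but it carries the two loops of a shell onto one loop of twice the area, so every state that starts on the shell gains a fixed positive energy. These works leave open whether a stable bit can be erased without work, and what its least cost is.

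In this manuscript we answer both questions, for any number of degrees of freedom and of wells. A stable memory can be reset with no error while all but an arbitrarily small fraction of the states return exactly to the initial energy. We prove that this fraction cannot vanish, and we determine the least possible worst-case work, which the same protocol approaches. This cost can exceed the value allowed by Liouville's theorem by a factor that grows linearly with the size of the memory. With a suitable well it can also be made as small as desired. A time-dependent potential suffices for all of this, exactly in one degree of freedom and to any accuracy in more. Symplectic rigidity has been proposed before as a limit on energy extraction from plasmas \cite{qin}. We are not aware of an earlier application to the cost of erasure.

\section{Stable Hamiltonian Bit -- General Discussion}
\label{sec:general}

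We begin with the memory and with the obstruction that it faces. The state is $x=(q,p)\in\R^{2d}$, and between operations it evolves with the flow $\Phi_t$ of
\begin{equation}
H_0=\frac{p^2}{2}+U(q),
\end{equation}
where $U\geq0$ is smooth and tends to infinity at large $|q|$. The known energy $E$ is a regular value of $U$. We assume that there is a barrier energy $E_b>E$ such that, for $E\le e<E_b$, the set $\{H_0\le e\}$ has exactly $n\geq2$ connected components $D_1(e),\dots,D_n(e)$, each growing with $e$. These are the wells. The logical state is the label of the occupied well, which is conserved and can be read at any time. A bit has $n=2$. We also assume that each $D_j(E)$ is star-shaped, as it is for a convex well.

Let $D=\bigcup_jD_j(E)$. Its boundary is the energy shell $\cE$, whose connected components are $\cE_j=\partial D_j(E)$. The microcanonical probability on $\cE$ is denoted by $\mu$.

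A \emph{protocol} is a smooth time-dependent Hamiltonian that equals $H_0$ outside a time interval of length $\tau$. It is a \emph{potential protocol} if it has the form $p^2/2+V(q,t)$. A protocol generates a canonical diffeomorphism $\varphi$ of $\R^{2d}$, and the work done on the state $x$ is
\begin{equation}
W(x)=H_0(\varphi(x))-H_0(x).
\end{equation}
The task is \texttt{restore-to-1}, which brings every well to well 1 without a measurement.

We use one topological fact twice. Let $K$ be either $D$ or $D_1(e)$. The complement of $K$ is connected and unbounded, because one can escape from any of its points by increasing $|p|$. Hence, for a compact set $A$,
\begin{equation}\label{eq:fill}
\partial A\subset K\quad\Longrightarrow\quad A\subset K.
\end{equation}
Indeed, the complement of $K$ does not meet $\partial A$ and cannot lie inside $A$, so it lies outside $A$.

The scheme of Ref.~\cite{HAR} has $W=0$ on the whole shell. Our first result is that no stable bit allows this. It applies even if the shell is connected and the bit is stored in some other conserved quantity.

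\medskip\noindent\textbf{Result 1.} \emph{If $W\le0$ on all of $\cE$, then $\varphi(D)=D$, and every measurable set $A\subset\cE$ that is invariant under $\Phi_t$ satisfies}
\begin{equation}\label{eq:kinetic}
\int_{\varphi(A)}p^2\,d\mu=\int_Ap^2\,d\mu .
\end{equation}
\emph{In particular, $\varphi$ cannot map two disjoint invariant sets of positive probability into one of them.}\medskip

To see this, note that $\varphi(\cE)\subset D$, so $\varphi(D)\subset D$ by Eq.~(\ref{eq:fill}). The two compact sets have equal volume and $D$ is the closure of its interior, so they coincide. Thus $\varphi$ maps $\cE$ onto itself and preserves its orientation.

The rest is a form of Poincar\'e's relative integral invariant. Let $\alpha=p\cdot dq$, let $\sigma=d\alpha$, and let $X$ be the vector field of $H_0$. On $\cE$ the form $\sigma^{d-1}$ is a constant multiple of the flux form $\iota_X\mu$. Therefore $\gamma\wedge\sigma^{d-1}=C\gamma(X)\mu$ for every one-form $\gamma$, with a constant $C\neq0$. Since $\varphi$ is canonical, $\varphi^*\alpha=\alpha+dY$ for some function $Y$. Pulling back $\alpha\wedge\sigma^{d-1}$ and using $\alpha(X)=p^2$ gives
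\begin{equation}
\varphi^*(p^2\mu)=\big(p^2+dY(X)\big)\mu .
\end{equation}
The integral of $dY(X)$ over $A$ is the time derivative of $\int_AY\circ\Phi_t\,d\mu$, which is constant because $A$ and $\mu$ are invariant. This proves Eq.~(\ref{eq:kinetic}). The last claim follows because $p^2>0$ almost everywhere on $\cE$.

Some states must therefore gain energy, and we ask how much. Define the \emph{packing energy}
\begin{equation}\label{eq:Wstar}
W_*=\inf\big\{\,0<w<E_b-E:\ D\text{ embeds canonically into the interior of }D_1(E+w)\big\},
\end{equation}
with $W_*=E_b-E$ if there is no such $w$. An embedding of a compact set is always understood to be defined on a neighborhood of it. Our main result is the following.

\medskip\noindent\textbf{Result 2.} \emph{(a) If a protocol sends at least one state of each $\cE_j$ to well 1, then $\max_{\cE}W\geq W_*$.}

\emph{(b) Let $W_*<w<E_b-E$ and $\epsilon,\eta,\tau>0$. There is a protocol of duration $\tau$ with three properties: (i) every state in $D$ ends in well 1; (ii) $W<w$ on all of $\cE$; (iii) with probability at least $1-\epsilon$ the final state lies on $\cE_1$, so that $W=0$ exactly.}

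\emph{(c) For $d=1$ this can be a potential protocol. For $d\geq2$ a potential protocol achieves (i) and (ii), and has $|W|<\eta$ with probability at least $1-\epsilon$.}\medskip

Part (a) covers every protocol with a nonzero chance of success on each input, so tolerating errors does not reduce the worst-case work. In part (b) the mean work obeys $|\langle W\rangle|\le\epsilon\max(w,E)$ and is arbitrarily small.

To prove (a), let $w_0=\max_\cE W$. If $w_0\le0$, then by Result 1 the map $\varphi$ only permutes the sets $D_j(E)$, contrary to the hypothesis. If $w_0\geq E_b-E$ there is nothing to prove. In the remaining case, each $\varphi(\cE_j)$ is a connected subset of $\{H_0\le E+w_0\}$ that meets well 1, so it lies in $D_1(E+w_0)$. By Eq.~(\ref{eq:fill}), all of $\varphi(D)$ lies there too. Hence $W_*\le w_0$.

The shell thus drags its interior along, although the interior is unoccupied. Let $\Omega_j(e)$ be the volume of $D_j(e)$. When $W_*<E_b-E$, Liouville's theorem gives
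\begin{equation}\label{eq:volume}
\Omega_1(E+W_*)\geq\sum_j\Omega_j(E).
\end{equation}
For identical wells, the Gibbs entropy $k_B\log\Omega_1$ must rise by at least $k_B\log n$ between $E$ and $E+W_*$. This is Landauer's bound, now applying to the worst case.

For $d=1$, Eq.~(\ref{eq:volume}) is an equality. If the target has more area than $D$, we can draw in it disjoint disks with the required areas, and smooth disks of equal area are canonically equivalent \cite{dacorogna}. The energy gained in Ref.~\cite{HRJ} by every state on the shell is therefore exactly $W_*$. Result 2 shows that this is optimal in the worst case, and that almost no state needs to pay it.

\section{Construction of the Erasure}
\label{sec:construction}

The erasure has two stages. The first packs all the wells into well 1, and the second returns most of the shell to its original energy. We then realize both with a potential.

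By a \emph{Hamiltonian map} we mean the map generated by a compactly supported Hamiltonian $G(x,t)$. After reparametrizing time, $G$ vanishes near $t=0$ and $t=\tau$. The protocol $H_0(x)+G(\Phi_{-t}x,t)$ then generates this map followed by $\Phi_\tau$, which changes neither the energy nor the logical state. It is therefore enough to construct Hamiltonian maps.

We use the standard cutoff construction, which we call \emph{gluing}. Suppose that finitely many compact star-shaped sets move through smooth families of canonical embeddings, while staying disjoint and inside an open set $O$. Then one Hamiltonian supported in $O$ performs all of these motions. Indeed, each velocity field has a Hamiltonian on a simply connected neighborhood of its moving set. We multiply it by a cutoff that equals one near that set and vanishes near the others and outside a compact part of $O$, and we add the results.

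\emph{Packing the wells.} Every canonical embedding $f$ of $D$ is the restriction of a Hamiltonian map $\psi$. This is a known extension principle \cite{schlenk}, and we recall the argument. Let $o_j$ be a center of the star-shaped set $D_j(E)$. For $0<s\le1$, the canonical maps
\begin{equation}
o_j+\xi\ \mapsto\ \frac{f(o_j+s\xi)}{s}=\frac{f(o_j)}{s}+\frac{f(o_j+s\xi)-f(o_j)}{s}
\end{equation}
have disjoint images. The last term extends smoothly to $s=0$, where it is a linear symplectic map, and it can be deformed further to $\xi$. It stays bounded throughout this deformation.

Choose also paths from $f(o_j)$ to $o_j$ that never collide. For a small enough $s_0$, the centers divided by $s_0$ are so far apart that we can carry out the deformation, and then follow these paths, with the images remaining disjoint. We arrive at $o_j/s_0+\xi$, and increasing $s_0$ to one gives the inclusion. Gluing along this family, in reverse, produces $\psi$.

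For $v>0$ and $0<w<E_b-E$, define an energy window in well 1,
\begin{equation}\label{eq:window}
O=\{x\in D_1(E+w):\ E-v<H_0(x)<E+w\}.
\end{equation}
This set is open, contains $\cE_1$, and is invariant under $\Phi_t$. It is also connected. Its projection on $q$ is an increasing union of connected sets, and for $d\geq2$ its fibers are connected. For $d=1$ the halves $p>0$ and $p<0$ are connected, and they join at a turning point. If $w>W_*$ and $v>E$, the first stage gives a Hamiltonian map with $\psi(D)\subset O$.

\emph{Returning to the shell.} The second stage rests on the following lemma. Cutting a set into small cells and moving them separately is the method of Katok's lemma for sets of positive volume \cite{katok}. Here the set has zero volume, and its pieces must land exactly on a hypersurface.

\medskip\noindent\textbf{Lemma.} \emph{Let $O\subset\R^{2d}$ be open and connected, let $S\subset O$ be a compact smooth hypersurface, and let $S'$ be a smooth hypersurface that meets $O$. There is a Hamiltonian map $\chi$, supported in $O$, that sends all of $S$ into $S'$ except for a subset of arbitrarily small area.}\medskip

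Write $x=(q_1,p_1,z)$, where $z$ collects the other $2d-2$ coordinates. Call a set \emph{flat} if $p_1$ is constant on it. The proof has four steps.

\emph{Step 1: flatten.} Fix $\kappa<1$ and a point of $S$, which we take as the origin. For every small enough $r$, a Hamiltonian map supported in the open ball $B_r$ makes $S\cap B_{\kappa r}$ flat. To construct it, first apply a unitary rotation that makes the tangent plane flat. Such rotations are canonical, preserve balls, and are connected to the identity. Now $S$ is locally a graph $p_1=h(q_1,z)$, with $h(0)=0$ and $dh(0)=0$. Since $\{q_1,p_1-h\}=1$, Darboux's theorem completes this pair to local canonical coordinates $\Psi$, which we normalize so that $\Psi(x)=x+O(|x|^2)$. The maps $\Psi(sx)/s$, $0\le s\le1$, join the identity to $\Psi$. For small $r$ they keep the closure of $B_{\kappa r}$ inside $B_r$, so gluing applies.

By Vitali's covering theorem, finitely many disjoint small balls of this kind, all inside $O$, cover all but an arbitrarily small area of $S$. The fraction of this area that lies in the inner balls tends to $\kappa^{2d-1}$ as the radii shrink. Taking $\kappa$ close to one and flattening in all the balls, we turn almost all of $S$ into finitely many disjoint open pieces of flat hyperplanes.

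Applying the same construction at a point $b\in S'\cap O$ and inverting it, we also obtain a Hamiltonian map supported in $O$ that sends a flat $(2d-1)$-dimensional disk $\Delta$, centered at $b$, into $S'$. It remains to bring the flat pieces into $\Delta$.

\emph{Step 2: cut.} Choose a connected open set $O'$, with compact closure in $O$, that contains $\Delta$ and the flat pieces. Let $\rho$ be smaller than the distance from $O'$ to the complement of $O$, and smaller than half the radius of $\Delta$. Up to an arbitrarily small area, the flat pieces are covered by finitely many disjoint closed boxes contained in them,
\begin{equation}
P_k=I_k\times\{y_k\}\times Z_k ,
\end{equation}
each of diameter less than $\rho$. Here $I_k$ is an interval in $q_1$, $y_k$ is a value of $p_1$, and $Z_k$ is a cube in $z$ (a point if $d=1$).

\emph{Step 3: choose routes.} Pick a base point $a_k\in P_k$, and a destination $b_k\in\Delta$ within distance $\rho$ of $b$, such that all these points have different $q_1$ coordinates. Let $\pi$ be the projection on the $(q_1,p_1)$ plane. The fibers of $\pi$ have codimension two, so removing finitely many of them leaves $O'$ connected. Hence there is a path in $O'$ from $a_k$ to $b_k$ whose projection avoids $\pi(a_l)$ and $\pi(b_l)$ for all $l\neq k$. Let $\ell>0$ be the smallest distance between any of these projected paths and the points that it avoids.

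\emph{Step 4: squeeze and move.} Measuring coordinates from $a_k$, apply to $P_k$ the canonical maps $(q_1,p_1,z)\mapsto(e^{-s}q_1,e^sp_1,z)$. Because $P_k$ is flat, they shrink it within itself. Continue until every $\pi(P_k)$ is a segment shorter than $\ell/2$. Then translate the boxes along their paths, one at a time. They stay in $O$ because their diameters are below $\rho$. They never collide because their projections stay disjoint. By gluing, these motions define a Hamiltonian map supported in $O$, and at the end every box lies in $\Delta$. Composing with the map from $\Delta$ into $S'$ proves the lemma.

Now take $S=\psi(\cE)$ and $S'=\cE_1$. The map $\chi\circ\psi$ sends $D$ into $O$, since $\chi$ preserves $O$. It sends a compact set $C\subset\cE$ with $\mu(C)>1-\epsilon$ into $\cE_1$. This proves Result 2(b). We used only the inclusion $\psi(D)\subset O$, so the construction works for any window~(\ref{eq:window}) into which $D$ can be mapped.

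\emph{Using a potential.} On any compact set, a Hamiltonian map can be approximated, together with its derivatives, by finite compositions of the shears
\begin{equation}
(q,p)\mapsto(q,p-\nabla f(q)),\qquad (q,p)\mapsto(q+\nabla f(p),p).
\end{equation}
This is a theorem of Turaev and of Berger and Turaev \cite{turaev,berger}. Its consequences for mechanical control were developed in Ref.~\cite{kazandjian}, and we need only a simple version.

The first shear is the limit, as $\theta\to0$, of the potential $f(q)/\theta$ acting for a time $\theta$. The potential $\nu^2q^2/2$, acting for a quarter period, generates $(q,p)\mapsto(p/\nu,-\nu q)$. A quarter period, followed by the first shear with the function $f(\nu q)$ and by three more quarter periods, gives the second shear. Taking $\nu$ large and then $\theta$ small makes the total time as short as we wish. We smooth the switching, restore $U$ far from the relevant trajectories, and fill the remaining time with free evolution.

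Hence a potential protocol $\tilde\varphi$ approximates $\chi\circ\psi$ on $D$ in $C^1$, up to this free evolution. The compact set $\chi\psi(D)$ lies in the open set $O$, so $\tilde\varphi(D)\subset O$ for a good enough approximation, and $|W|<\eta$ on $C$. This proves Result 2(c) for $d\geq2$.

For $d=1$ the remaining error can be removed by a local version of the fast-forward method of Ref.~\cite{jarzynski}. Let $P(q)=\sqrt{2(E-U(q))}$ be the upper branch of $\cE_1$, and choose $S'$ to be an arc of it away from the turning points. Then $\chi\psi(C)$ consists of finitely many arcs of this branch, lying over disjoint intervals. We shorten these arcs slightly, keeping $\mu(C)>1-\epsilon$. Before the free evolution, the approximating arcs then lie on a single graph $p=P(q)+f'(q)$. Here $f$ is obtained by integrating the deviation of each arc and cutting it off. It is supported in a fixed interval between the turning points, and it is as small in $C^2$ as we wish.

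For a fixed short time, free evolution would carry this graph to $p=P+F_q$, where $F(q,t)$ solves the Hamilton--Jacobi equation
\begin{equation}\label{eq:HJ}
F_t+PF_q+\tfrac12F_q^2=0,\qquad F(q,0)=f(q).
\end{equation}
By the method of characteristics, $F$ stays supported between the turning points and stays small in $C^2$. Let $g(t)$ go smoothly from 1 to 0 during this time, and be constant near both ends. We apply the potential
\begin{equation}\label{eq:FF}
V=U-\dot gF+\tfrac12g(1-g)F_q^2 ,
\end{equation}
which equals $U$ near both ends. Equations (\ref{eq:HJ}) and (\ref{eq:FF}) give
\begin{equation}
\partial_t(gF)+\tfrac12(P+gF_q)^2+V=E ,
\end{equation}
so the motion in $V$ stays on the graph $p=P+gF_q$. When $g$ reaches zero the arcs lie exactly on $\cE_1$. The added force is arbitrarily small, so the image of $D$ stays in $O$. This completes the proof of Result 2.

\emph{Repeated erasure.} Suppose that, before the $k$th reset, the runs that have always returned to $\cE$ have density at most $M_k$ with respect to $\mu$. Choose the $k$th protocol with an exceptional set of measure below $2^{-k}\epsilon/M_k$. It maps its compact set $C$ diffeomorphically into $\cE$, so afterwards the density has a new bound $M_{k+1}$, which free evolution preserves. For identical wells we can choose one bound that covers all $n$ target wells. Thus any endless sequence of resets, with waiting times and targets chosen independently of the state, has no error and zero total work with probability at least $1-\epsilon$.

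\section{An Illustrative Example -- Harmonic Wells}
\label{sec:example}

We now compute $W_*$ for $n$ identical wells that are harmonic, with frequencies $\omega_1,\dots,\omega_d$, up to a barrier $E_b>nE$. Since $\Omega_1(e)\propto e^d$, the microcanonical temperature is $k_BT=\Omega_1/\Omega_1'=E/d$. After a translation and a linear canonical change of variables, each $D_j(E)$ is the ellipsoid
\begin{equation}
Q(a_1,\dots,a_d)=\Big\{\sum_k\frac{\pi(q_k^2+p_k^2)}{a_k}\le1\Big\},\qquad a_k=\frac{2\pi E}{\omega_k}.
\end{equation}
Therefore
\begin{equation}
W_*=(\Lambda-1)E,
\end{equation}
where $\Lambda$ is the infimum of the factors $\lambda$ for which $n$ disjoint copies of $Q(a)$ embed into the interior of $Q(\lambda a)$. Equation~(\ref{eq:volume}) reads $\Lambda\geq n^{1/d}$.

Write $A\hookrightarrow B$ if every copy of $A$ scaled down by a factor less than one embeds canonically into $B$. We need four known theorems.
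\begin{enumerate}
\item If two disjoint balls $Q(a,\dots,a)$ embed into the interior of $Q(a',\dots,a')$, then $a'>2a$. This is Gromov's two-ball theorem \cite{gromov}.
\item The disjoint union of $n$ copies of $Q(a_1,\dots,a_d)$ satisfies $\bigsqcup Q\hookrightarrow Q(a_1,\dots,a_{d-1},na_d)$ \cite[Sec.~4]{BH2}.
\item If $Q(a,b)\hookrightarrow Q(a',b')$, then $Q(a,b,a_3,\dots,a_d)\hookrightarrow Q(a',b',a_3,\dots,a_d)$ \cite[Prop.~2.1]{BH1}.
\item Let $R_{a,b}(y)$ count the pairs of nonnegative integers with $al+bm\le y$. If $R_{a,b}(y)\geq R_{a',b'}(y)$ for all $y\geq0$, then $Q(a,b)\hookrightarrow Q(a',b')$. This is McDuff's theorem \cite{mcduff}, in the form of Ref.~\cite[Cor.~2.4]{BH2}.
\end{enumerate}

\emph{Isotropic wells.} The ellipsoid $Q(a)$ contains the ball with all parameters equal to $\min_ka_k$. The ellipsoid $Q(\lambda a)$ lies in the ball with all parameters equal to $\lambda\max_ka_k$. The first two theorems therefore give
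\begin{equation}\label{eq:bounds}
\max\Big(n^{1/d},\ \frac{2\omega_{\min}}{\omega_{\max}}\Big)\le\Lambda\le n .
\end{equation}
For a bit with equal frequencies the bounds meet at $\Lambda=2$, and
\begin{equation}\label{eq:iso}
W_*=E=d\,k_BT .
\end{equation}
Liouville's theorem alone would permit $(2^{1/d}-1)E$, which tends to $k_BT\log2$ for large $d$. The true worst-case cost is instead proportional to the size of the memory. By Eq.~(\ref{eq:bounds}), it remains so whenever $\omega_{\max}/\omega_{\min}$ is bounded by a constant smaller than two.

For more wells, the known ball packing numbers give the exact cost. For $d=2$ one has $\Lambda=2,2,2,\frac52,\frac52,\frac83,\frac{17}6$ for $n=2,\dots,8$, and $\Lambda=\sqrt n$ for $n\geq9$ \cite{gromov,MP,biran}. For $d\geq3$, a recent preprint \cite{openai} proves the conjecture of Siegel and Yao \cite{SY} that volume and the two-ball theorem are the only obstructions to packing balls into a ball. It gives $\Lambda=\max(2,n^{1/d})$, so a register of up to $d$ bits has the same worst-case cost as one bit. Nothing else in this manuscript depends on that preprint.

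\emph{One soft mode.} The lower bound $n^{1/d}$ is also attained in every dimension. Set $c=n^{1/d}$. We claim that
\begin{equation}\label{eq:soft}
\frac{\omega_k}{\omega_d}\geq\frac{4c}{(c-1)^2}\ \text{ for all }k<d
\quad\Longrightarrow\quad W_*=(n^{1/d}-1)E .
\end{equation}
The key step is the volume-filling embedding
\begin{equation}\label{eq:thin}
Q(1,c^2\beta)\hookrightarrow Q(c,c\beta)\qquad\text{for }c>1,\quad\beta\geq\frac{4c}{(c-1)^2}.
\end{equation}
Buse and Hind obtained this embedding for $\beta\geq1$ and $c\geq\frac54+\frac4\beta$ by counting lattice points \cite[Thm.~1.3]{BH2}. We need $c$ close to one, so we refine their count.

Put $u=y/(c\beta)$. For $u<1$,
\begin{equation}
R_{c,c\beta}(y)=\lfloor y/c\rfloor+1\le\lfloor y\rfloor+1\le R_{1,c^2\beta}(y).
\end{equation}
For $u\geq1$, define
\begin{equation}
L(u)=\sum_{m\geq0}\max(u-m,0)=\frac{u^2+u+h(u)}{2},\qquad h(u)=\{u\}\big(1-\{u\}\big),
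\end{equation}
where $\{u\}$ is the fractional part. Counting the points in each row of fixed $m$ gives
\begin{equation}
R_{1,c^2\beta}(y)\geq c^2\beta L(u/c),\qquad R_{c,c\beta}(y)\le\beta L(u)+u+1 .
\end{equation}
The function $h$ is nonnegative and has Lipschitz constant one, so $c^2h(u/c)\geq h(u/c)\geq h(u)-u+u/c$. Hence
\begin{equation}
c^2L(u/c)-L(u)=\frac{(c-1)u+c^2h(u/c)-h(u)}{2}\geq\frac{(c-1)^2}{2c}\,u .
\end{equation}
It follows that $R_{1,c^2\beta}(y)-R_{c,c\beta}(y)\geq2u-u-1\geq0$, and the fourth theorem gives Eq.~(\ref{eq:thin}).

To deduce Eq.~(\ref{eq:soft}), use the second theorem to place the $n$ wells in $Q(a_1,\dots,a_{d-1},c^da_d)$. Then, for $k=1,\dots,d-1$ in turn, use the third theorem with
\begin{equation}
Q(a_k,c^{d-k+1}a_d)\hookrightarrow Q(ca_k,c^{d-k}a_d).
\end{equation}
This is Eq.~(\ref{eq:thin}) rescaled, with $\beta=c^{d-k-1}a_d/a_k\geq\omega_k/\omega_d$. The final ellipsoid is $Q(ca)$, so $\Lambda=c$. For a bit, softening one mode thus lowers the worst-case work from $d\,k_BT$ to $d(2^{1/d}-1)k_BT$.

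\emph{A plateau.} The cost can be lowered further by changing $U$ only above the energy $E$. Fix $\eta>0$ with $E+\eta<E_b$. Choose $r$ such that $|q|\le r$ on $D$, and choose $\lambda$ with $E/\lambda^2<\eta/2$. Let the outer wall of well 1 level off into a plateau before it rises again, so that $U=E+\eta/2$ on a ball $|q-q_0|\le\lambda r$. Since $p^2\le2E$ on $D$, the canonical map
\begin{equation}
(q,p)\mapsto(q_0+\lambda q,\ p/\lambda)
\end{equation}
sends $D$ onto the plateau, with energies in $[E+\eta/2,E+\eta)$. This image lies in the window~(\ref{eq:window}) with $v=w=\eta$, so Sec.~\ref{sec:construction} applies and gives the following.

\medskip\noindent\textbf{Result 3.} \emph{For every $d$, $E$ and $\eta>0$ there is a stable memory, harmonic up to the energy $E$, with the following property. For all $\epsilon,\tau>0$, a protocol of duration $\tau$ erases it with no logical error, with $|W|<\eta$ for every state on the shell, and with $W=0$ exactly with probability at least $1-\epsilon$. A potential protocol achieves the first two properties for every $d$, and all three for $d=1$.}\medskip

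By Result 1, neither $\eta$ nor $\epsilon$ can be set to zero. Equation~(\ref{eq:volume}) still holds, because the enclosed volume grows very quickly at the plateau.

None of this conflicts with the second law. As in Ref.~\cite{HAR}, the evolution is invertible and only the logical state is lost. Boxes from different wells end up at different places on $\cE_1$, where the old value survives as microscopic information. Room for them is made by compressing along the shell and stretching across it. The stretching is harmless only when there is no probability next to the shell.

\section{Finite Width Shell}
\label{sec:width}

Suppose now that the initial state is uniform in the window $E-\delta\le H_0\le E$, whose total volume over all wells is $\Gamma$. Property (i) covers all of $D$, so the protocol of Result 2 still makes no logical error, for any $\delta$. The final energy is below the barrier, so the stored value never decays. This differs from the rotating bit of Ref.~\cite{HAR}, whose lifetime shrinks as $\delta$ grows. The bound of Result 2(a) also persists, since the window contains $\cE$.

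Only the typical work is affected. For a fixed protocol $W$ is a smooth function that vanishes on $C$. Hence $W=O(\delta)$ on a set whose probability tends to $\mu(C)$ as $\delta\to0$.

The spreading of the energy can be optimized exactly. If the final state lies in some energy window of well 1 with probability $1-\epsilon$, Liouville's theorem requires this window to have volume at least $(1-\epsilon)\Gamma$. Conversely, Katok's lemma states that in a connected symplectic manifold, two measurable sets of equal finite volume can be mapped to each other, up to an arbitrarily small volume, by a compactly supported Hamiltonian map \cite{katok}, \cite[Lemma~3.2]{lempert}. We apply it inside $O$, in place of the lemma of Sec.~\ref{sec:construction}. Any window of volume $\Gamma$ in $O$ is then reached with probability $1-\epsilon$, while (i) and (ii) continue to hold. For identical wells, an optimal erasure thus multiplies the volume of the energy window in a well by $n$. Unlimited repetition at zero work requires an exactly known energy.

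\section{Conclusions}
\label{sec:conclusions}

Erasure at zero work does not need a clock or a single degree of freedom, and it does not need to make errors. A memory stored in the wells of a potential can be reset with certainty, at exactly zero work with probability as close to one as desired. The remaining cost falls on rare states, and its least possible maximum is the packing energy $W_*$. For a bit in harmonic wells, $W_*$ lies between $d(2^{1/d}-1)k_BT$ and $d\,k_BT$, and both ends are attained in every dimension. A plateau makes it arbitrarily small, but no design makes it zero.

Our protocols are existence constructions. We placed no bound on the forces, on their spatial resolution or on their switching rate, and we have not estimated how these grow as $\epsilon$ and $\tau$ decrease. For $d\geq2$ the exact return to the shell uses a general Hamiltonian, and we do not know whether a potential suffices. For harmonic wells between the isotropic and soft regimes we have only the bounds in Eq.~(\ref{eq:bounds}). Quantum effects, which limit how finely a shell can be cut, were not considered.

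\end{document}
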